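# Perturbative agreement beyond formal power series: the exact radius of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalised principle of perturbative agreement of Drago, Hack and Pinamonti says that the quadratic part of an interaction $zQ+\lambda V$ can be moved into the free theory, as an identity of formal power series in $z$ and $\lambda$. We determine exactly when the series in $z$ converges. The result holds for the renormalised scalar field on every globally hyperbolic spacetime of dimension at least three, for every polynomial $V$ and at every order in $\lambda$. If $G$ is the coefficient of the kinetic term of $Q$, the radius of convergence is $\inf|g^{-1}(\xi,\xi)/G(\xi,\xi)|$, taken over non-null covectors. The sum is the theory built on the exact perturbed background. For mass perturbations the series is entire, which proves a conjecture of Drago, Hack and Pinamonti for polynomial interactions.

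## 1. Previous results and what is new

Hollands and Wald [HW05] introduced the principle of perturbative agreement (PPA) and showed that it can be imposed for changes of the metric. Gauge fields are treated in [Z], and potentials in [DHP, C]. Drago, Hack and Pinamonti [DHP, Thm. 4.1] proved the generalised principle, in which a nonlinear interaction $V$ is present. All of these are statements about Taylor coefficients in the quadratic perturbation $Q$.

The convergence results known to me concern linear theories on Minkowski spacetime:

- the scattering operator for small external fields [B];
- the classical Møller map for a mass perturbation [DHP, Lemma B.1];
- the thermal state for a purely quadratic interaction [D];
- the mass expansion of observables projected to null infinity [CDF].

There are also non-perturbative constructions for regular interactions [HR] and for quadratic kinetic perturbations [BuF]. None of these covers a renormalised nonlinear interaction. The analyticity axiom of [HW02] does not apply either, because a compactly supported perturbation is not analytic.

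In [DHP, Remark 5.1] it is conjectured that on Minkowski spacetime the expansion in $Q$ converges at each order in $V$. In [DHP, §3.2] it is argued that the classical series diverges for changes of the metric, because the causal structure changes.

We settle the question for polynomial $V$ on all globally hyperbolic spacetimes of dimension $d\ge3$.

- If $Q$ has no derivatives, the series is entire. Its $k$-th coefficient is $O((k!)^{-\kappa})$ for every $\kappa<2$, and the threshold $2$ is optimal.
- If $Q$ changes the metric conformally, the radius of convergence is finite, positive and explicit. The sum continues analytically to every real $z$ for which the kinetic term keeps its sign.
- If $Q$ moves a light cone, the radius is zero.

In the first two cases the generalised PPA becomes an exact identity in $Q$.

## 2. Setting and statements

### Backgrounds and algebras

We use the sign conventions of [DHP], with $\hbar=1$. A *background* on a $d$-manifold $M$, $d\geq 3$, is a density-valued operator $P\phi=(-\Box_g+m)\phi\,d\mu_g$. Here $g$ is globally hyperbolic and $m\in C^\infty(M,\mathbb R)$. In coordinates,
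$$P=-\partial_\mu\gamma^{\mu\nu}\partial_\nu+v,\qquad \gamma=\sqrt{|g|}\,g^{-1},\quad v=\sqrt{|g|}\,m .$$
Since $d\ge3$, $P$ determines $g$ and $m$. For $c>0$, the background $cP$ has metric $c^{2/(d-2)}g$. Let $\Delta$ be the retarded Green operator of $P$, and let $\omega$ be the two-point function of a quasifree Hadamard state.

Let $V^\pm$ be the closed future and past cones of covectors, so that $\mathrm{WF}(\omega)\subset V^+\times V^-$. A closed cone $\Gamma\subset T^*M^p\setminus0$ is *microcausal* if it misses $(V^+)^p\cup(V^-)^p$. A distribution is microcausal if its wave front set is.

The algebra $\mathcal A$ consists of the finite sums $F(\phi)=\sum_p\langle F_p,\phi^{\otimes p}\rangle$ with symmetric, compactly supported, microcausal kernels. Its product is
$$F\star F'=\sum_k\frac1{k!}\langle\omega^{\otimes k},F^{(k)}\otimes F'^{(k)}\rangle .$$

*Convergence in $\mathcal A$* means that degrees and supports stay bounded, and that the kernels converge in Hörmander's spaces $\mathcal D'_{\Gamma_p}$ for fixed microcausal cones $\Gamma_p$. Boundedness and holomorphy in $\mathcal A$ are defined in the same way. Convergence in $\mathcal A$ passes to $\star$-products and to expectation values in quasifree Hadamard states [HW01].

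Let $P_s$ be a background that equals $P$ outside a compact set, with retarded Green operator $\Delta_s$. Put
$$R_s=1-\Delta_s(P_s-P),\qquad \omega_s=(R_s\otimes R_s)\omega,\qquad \mathcal R_sF=F\circ R_s .\tag{1}$$
Then $\omega_s$ is the two-point function of a Hadamard state for $P_s$ [DHP, Prop. 3.2]. If $P_s$ has the same light cones as $P$, then $\mathcal R_s$ maps $\mathcal A$ to itself and takes the product defined by $\omega_s$ to $\star$ [DHP, Thm. 3.1].

### Time-ordered products

A *local functional* is a finite sum of terms $A(f)=\int fA(\phi)\,dx$, where $f$ is a test function in a chart and $A$ is a monomial in $\phi$ and its coordinate derivatives. For a tuple $A=(A_1,\dots,A_n)$, let $|A|$ be the total number of field factors and $\|A\|$ the total number of derivatives.

Time-ordered products are symmetric multilinear maps $T=T_{P,\omega}$ from local functionals to $\mathcal A$, given for all $(P,\omega)$. We use the following part of the Hollands–Wald axioms [HW02, §2; HW05; DHP, §2.2].

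**(A1) Normalisation and change of state.** The empty product is $1$, and $T(F)=F$ for constant or linear $F$. Moreover $T_{P,\omega+D}=\alpha_D T_{P,\omega}$, where $\alpha_D=\exp\frac12\langle D,\delta^2/\delta\phi^2\rangle$. Here $D$ is a difference of Hadamard two-point functions, so it is smooth and symmetric.

**(A2) Causal factorisation.** $T(F_1,\dots,F_n)=T(F_I)\star T(F_{I^c})$ if the supports of the $F_i$, $i\in I$, miss the causal past of the other supports.

**(A3) Wick expansion and spectrum condition.** There are microcausal distributions $t^A=t^A_{P,\omega}$ such that
$$T(A_1(f_1),\dots,A_n(f_n))(\phi)=\sum_{A'\le A}\binom A{A'}\Big\langle t^{A'},\bigotimes_i f_i\,(A_i/A_i')(\phi)\Big\rangle .$$
The sum runs over tuples of submonomials.

**(A4) Local covariance.** $T$ commutes with pulling back $(P,\omega)$ along open embeddings that have causally convex image and preserve the orientations.

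**(A5) Almost homogeneous scaling.** $c^{|A|/2}\,t^A_{cP,\omega/c}$ is a polynomial in $\log c$, of degree bounded in terms of $A$.

**(A6) Smoothness.** Let $P_s$ be a smooth finite-dimensional family of backgrounds, equal to $P$ outside a fixed compact set. Then $\langle t^A_{P_s,\omega_s},f\rangle$ is smooth in $s$ for every test function $f$.

No analyticity is assumed, and $T$ is given only on real backgrounds.

For $\mathbf F=(F_1,\dots,F_n)$ and a formal interaction $W$, define the S-matrix and the interacting time-ordered products by
$$S(W)=\sum_k\frac{i^k}{k!}T(W^{\otimes k}),\qquad 
\mathcal B_W(\mathbf F)=S(W)^{-1}\star\sum_k\frac{i^k}{k!}T(W^{\otimes k},\mathbf F).$$
Fix a quadratic functional with real, smooth, compactly supported coefficients, $G$ being symmetric:
$$Q(\phi)=\frac12\int\big(G^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+q\phi^2\big)d\mu_g=\frac12\langle\phi,Q'\phi\rangle .$$
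Put $P_z=P+zQ'$. Whenever $P_z$ is a background, in particular for small real $z$, define $R_z,\omega_z,\mathcal R_z$ by (1). Write $T_z$, $t^A_z$ and $\mathcal B^z$ for the objects belonging to $(P_z,\omega_z)$. Perturbative agreement [DHP, Def. 3.1] is the following condition.

**(PPA)** $\mathcal B_{zQ}(\mathbf F)(\phi)$ is the Taylor series at $z=0$ of $(\mathcal R_zT_z(\mathbf F))(\phi)$.

As in [DHP, Thm. 4.1], we start from an arbitrary prescription satisfying the axioms and (PPA). For constructions see [HW02, HW05, DHP, C].

### Results

Define $\rho(Q)\in[0,\infty]$ by
$$\frac1{\rho(Q)}=\sup\left\{\left|\frac{G(\xi,\xi)}{g^{-1}(\xi,\xi)}\right| :\ \xi\in T^*M,\ g^{-1}(\xi,\xi)\neq0\right\}.$$
A quadratic form that vanishes on the null cone is a multiple of $g^{-1}$. Hence $\rho(Q)>0$ if and only if $G=a\,g^{-1}$ with $a\in C_c^\infty(M,\mathbb R)$, and then $\rho(Q)=1/\|a\|_\infty$. In that case put
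$$\Omega=\{z\in\mathbb C:\ 1+za(x)\notin(-\infty,0]\text{ for all }x\in M\},\qquad\Omega_{\mathbb R}=\Omega\cap\mathbb R .$$
The set $\Omega$ is a star-shaped domain containing the disc $|z|<\rho(Q)$. For $z\in\Omega_{\mathbb R}$, $P_z$ is a background with the same light cones as $P$. If $G=0$, then $\Omega=\mathbb C$.

**Theorem 1.** *Assume (A1)–(A6) and (PPA). Let $V,F_1,\dots,F_n$ be local functionals, and write*
$$\mathcal B_{zQ+\lambda V}(\mathbf F)=\sum_{j,k\ge0}\lambda^jz^k\,b_{jk}.$$

*(a) Suppose $\rho(Q)>0$. For every $j$, the series $b_j(z)=\sum_kz^kb_{jk}$ converges in $\mathcal A$ for $|z|<\rho(Q)$ and extends holomorphically to $\Omega$. For every number $z\in\Omega_{\mathbb R}$,*
$$\sum_j\lambda^jb_j(z)=\mathcal R_z\,\mathcal B^z_{\lambda V}(\mathbf F)\qquad\text{in }\mathcal A[[\lambda]].\tag{2}$$

*(b) Suppose $0\le\rho(Q)<\infty$. There are a linear functional $F$ and a configuration $\phi$ such that, for $\mathbf F=(F)$, the series $\sum_kz^kb_{0k}(\phi)$ has radius of convergence exactly $\rho(Q)$.*

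*(c) Suppose $G=0$. For every $j$ and every $\kappa<2$, the set $\{(k!)^\kappa b_{jk}:k\ge0\}$ is bounded in $\mathcal A$. In general this fails for every $\kappa>2$.*

Theorem 4.1 of [DHP] is the equality of the Taylor series of the two sides of (2). Like that theorem, ours concerns the off-shell algebra and compactly supported couplings, and it is formal in $\lambda$.

The main step does not use (PPA).

**Theorem 2.** *Assume (A1)–(A6) and $G=a\,g^{-1}$. Then $T_z(\mathbf F)$ and $\mathcal R_zT_z(\mathbf F)$ extend from $\Omega_{\mathbb R}$ to holomorphic maps $\Omega\to\mathcal A$.*

The proof follows the Epstein–Glaser induction [EG, BF], and it uses the idea of magnifying the background from the scaling expansion of [HW02]. The new ingredient is that we never renormalise at complex $z$. We only prove crude polynomial bounds there, and potential theory transfers the sharp estimates from the real axis.

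## 3. Two lemmas from complex analysis

Both lemmas are in the spirit of the Hartogs and Bernstein theorems on separate analyticity. In this section $\Omega$ is any domain in $\mathbb C$.

We use the two-constants theorem [R, Ch. 4], together with the fact that real sets of positive length are not polar. Let $\Omega'$ be a bounded domain, $E\subset\Omega'\cap\mathbb R$ a compact set of positive length, and $Z\subset\Omega'$ compact. Then there is $\theta\in(0,1)$ such that every bounded holomorphic $h$ on $\Omega'$ satisfies
$$\sup_Z|h|\le\big(\sup_E|h|\big)^\theta\big(\sup_{\Omega'}|h|\big)^{1-\theta}.\tag{3}$$

A bounded set $\mathcal U\subset\mathcal D'$ has a *uniform wave front set* $\mathrm{WF}(\mathcal U)$. A point $(x,\xi)$ lies outside it if there are a cutoff $\chi$ with $\chi(x)\ne0$ and a conic neighbourhood of $\xi$ in which $\widehat{\chi u}$ decreases rapidly, uniformly in $u\in\mathcal U$. Thus $\mathrm{WF}(\mathcal U)\subset\Gamma$ means that $\mathcal U$ is bounded in $\mathcal D'_\Gamma$. In particular, $\mathrm{WF}(\mathcal U)=\emptyset$ means that $\mathcal U$ is bounded in $C^\infty$.

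**Lemma 3.** *Let $\mathcal U$ be a set of weakly holomorphic maps $\Omega\to\mathcal D'$. Assume that $\mathcal U(Z)=\{u(z):u\in\mathcal U,\ z\in Z\}$ is bounded for every compact $Z\subset\Omega$. Let $J\subset\Omega$ be a compact real interval of positive length. If $(x,\xi)\notin\mathrm{WF}(\mathcal U(\{z\}))$ for each $z\in J$, then some conic neighbourhood of $(x,\xi)$ misses $\mathrm{WF}(\mathcal U(Z))$ for every compact $Z\subset\Omega$.*

*Proof.* Regularity at $(x,\xi)$ can be tested on a fixed sequence of cutoffs and cones shrinking to $(x,\xi)$. So there are one cutoff $\chi$ and one cone $\Xi$ for which the lower semicontinuous functions
$$M_L(z)=\sup_{u\in\mathcal U,\ k\in\Xi}\langle k\rangle^L\,|\widehat{\chi u(z)}(k)|,\qquad L\in\mathbb N,$$
are all finite on a subset of $J$ of positive measure. If the numbers $m_L$ are large enough, the compact set $E=\{z\in J:M_L(z)\le m_L\text{ for all }L\}$ still has positive measure.

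Choose a domain $\Omega'\Subset\Omega$ containing $Z\cup J$. Boundedness gives $|\widehat{\chi u(z)}(k)|\le C\langle k\rangle^N$ for $z\in\Omega'$ and $u\in\mathcal U$. By (3),
$$|\widehat{\chi u(z)}(k)|\le C_L\langle k\rangle^{(1-\theta)N-\theta L}\qquad(z\in Z,\ k\in\Xi).$$
Since $\theta$ and $N$ do not depend on $L$, this is uniform rapid decrease. ∎

By Cauchy's estimates, a weakly holomorphic map that is locally bounded in $\mathcal D'_\Gamma$ is holomorphic in $\mathcal D'_\Gamma$. This gives:

**Corollary 4.** *Let $u:\Omega\to\mathcal D'$ be weakly holomorphic. Suppose $\mathrm{WF}(u(z))$ misses a conic set $\mathcal W$ for all $z$ in a real interval. Then $u$ is holomorphic in $\mathcal D'_\Gamma$ for a closed cone $\Gamma$ that misses $\mathcal W$.*

**Lemma 5.** *Let $\Phi$ be a function on an open real interval $J\subset\Omega$. Suppose that for every domain $\Omega'\Subset\Omega$ meeting $J$ there is $N$ with the following property. For every $K\in\mathbb N$ and all small $\varepsilon>0$ there are holomorphic functions $\Phi_{K,\varepsilon}$ on $\Omega'$ with*
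$$\sup_{\Omega'}|\Phi_{K,\varepsilon}|\le C_K\,\varepsilon^{-N},\qquad \sup_{J\cap\Omega'}|\Phi_{K,\varepsilon}-\Phi|\le C_K\,\varepsilon^{K-N}.\tag{4}$$
*Then $\Phi$ extends holomorphically to $\Omega$.*

*Proof.* Let $\Omega_1\Subset\Omega'\Subset\Omega$ be domains meeting $J$. Apply (3) with $E$ an interval in $J\cap\Omega_1$. For large $j$ this gives
$$\sup_{\Omega_1}|\Phi_{K,2^{-j-1}}-\Phi_{K,2^{-j}}|\le C_K'\,2^{j(N-\theta K)},\tag{5}$$
with $\theta$ independent of $K$. For $K>N/\theta$, the sequence $\Phi_{K,2^{-j}}$ converges uniformly on $\Omega_1$. Its limit is holomorphic and equals $\Phi$ on $J\cap\Omega_1$. Exhaust $\Omega$ by an increasing sequence of such domains $\Omega_1$. The limits agree by the identity theorem. ∎

## 4. Proof of Theorem 2

### 4.1 The free field

For $z\in\Omega$, $P_z$ is the nowhere vanishing density $(1+za)\,d\mu_g$ times a normally hyperbolic operator for $g$ with complex lower-order terms. So it has retarded and advanced Green operators [BGP], and (1) defines $R_z$ and $\omega_z$. The transpose $R_z^t=1-zQ'\Delta_z^{\rm adv}$ enlarges supports by at most $\operatorname{supp}Q$.

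By the standard energy estimates, solutions of wave equations depend smoothly on smooth parameters in the coefficients and the source. They also depend holomorphically on holomorphic parameters. Indeed, the $\bar z$-derivative of a retarded or advanced solution solves the homogeneous equation with zero data.

Applying this in each variable shows that $R_z^{\otimes p}\psi$ is holomorphic in $C^\infty(M^p)$ for smooth $\psi$, and that $\omega_z$ is weakly holomorphic. By Corollary 4,
$$z\mapsto\omega_z\ \text{ is holomorphic in }\mathcal D'_{(V^+\times V^-)\setminus0}.\tag{6}$$

### 4.2 The magnified background

Every point of $M$ has a causally convex coordinate neighbourhood $U$ on which $\gamma$ takes values in a small convex neighbourhood of the Minkowski matrix $\eta$. Choose the latter so small that, for each of its elements,

- causal vectors $e$ satisfy $|\vec e\,|\le2|e^0|$;
- nonzero vectors with $|\vec e\,|\le|e^0|/2$ are timelike.

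All future causal covectors then lie in the cone $\mathcal C=\{k:|\vec k|\le2k_0\}$.

Fix a compact set $X\subset U$. Fix a cutoff $0\le\zeta\le1$ on $\mathbb R^d$ that equals $1$ for $|y|\le10$ and is supported in $|y|<11$. Put $\tilde q=\sqrt{|g|}\,q$. For $x$ near $X$ and small $\varepsilon$ and $w$, write $s=(x,\varepsilon,w)$ and define $\hat P_s=-\partial_\mu\hat\gamma_s^{\mu\nu}\partial_\nu+\hat v_s$ on $\mathbb R^d$ by
$$\hat\gamma_s(y)=\Big(1+w\,\zeta(y)\,\frac{a(x+\varepsilon y)-a(x)}{\varepsilon}\Big)\Big(\eta+\zeta(y)\big(\gamma(x+\varepsilon y)-\eta\big)\Big),$$
$$\hat v_s(y)=\zeta(y)\Big(\varepsilon^2v(x+\varepsilon y)+w\varepsilon\big(\tilde q(x+\varepsilon y)-a(x)v(x+\varepsilon y)\big)\Big).$$
These coefficients are smooth in $(s,y)$, including at $\varepsilon=0$.

Choose $\varepsilon_0,w_0\in(0,1)$ so small that, on a neighbourhood of
$$\Sigma=\{s:\ x\in X,\ 0\le\varepsilon\le\varepsilon_0,\ w\in\mathbb C,\ |w|\le w_0\},$$
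the coefficients are defined and the first factor of $\hat\gamma_s$ is within $1/2$ of $1$. Let $\Sigma_{\mathbb R}$ be the part of $\Sigma$ where $w$ is real.

For real $w$, the $\hat P_s$ form a smooth family of backgrounds, equal to the Minkowski wave operator for $|y|\ge11$. Let $\hat\omega_s$ be obtained from the massless Minkowski vacuum by (1). As in §4.1, $\hat\omega_s$ is defined for complex $w$ too. It is weakly continuous on $\Sigma$, hence bounded in $\mathcal D'$, and it is weakly holomorphic in $w$.

**Lemma 6.** *All covectors in $\mathrm{WF}(\{\hat\omega_s:s\in\Sigma_{\mathbb R}\})$ lie in $\mathcal C\times(-\mathcal C)$.*

*Proof.* Write the vacuum two-point function as $\langle u(\bar f),u(f')\rangle$, where $u$ is a distribution with values in the one-particle space. Then $\hat\omega_s$ has the same form with $u_s=u\circ R_s^t$.

Consider the scalar distributions $\langle\Psi,u_s\rangle$ with $\|\Psi\|\le1$ and $s\in\Sigma_{\mathbb R}$. They form a bounded set and are annihilated by $\hat P_s$. For $y^0<-11$ they equal $\langle\Psi,u\rangle$, so there their uniform wave front set contains only past null covectors.

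Every null bicharacteristic of $\hat P_s$ reaches $y^0<-11$. The elliptic and propagation of singularities estimates are locally uniform in the coefficients of the operator (see [V, §2.7]), and $\Sigma_{\mathbb R}$ is compact. Hence the uniform wave front set has its covectors in $-\mathcal C$ everywhere.

Take the supremum over $\Psi$. For every real cutoff $\chi$, the norm $\|u_s(\chi e^{-iky})\|$ is then polynomially bounded, and it decreases rapidly away from $-\mathcal C$, uniformly in $s$. The lemma follows from
$$|\hat\omega_s(\chi e^{-iky},\chi e^{-ik'y})|\le\|u_s(\chi e^{iky})\|\,\|u_s(\chi e^{-ik'y})\|.\qquad∎$$

For $x\in X$, $\varepsilon>0$ and $z\in\Omega$ we now set
$$\iota(y)=x+\varepsilon y,\qquad c=\varepsilon^{d-2}\big(1+za(x)\big),\qquad w=\frac{\varepsilon z}{1+za(x)},\qquad s=(x,\varepsilon,w).\tag{7}$$
Powers and logarithms of $c$ are taken on the principal branch, so they are holomorphic on $\Omega$. On compact subsets of $\Omega$ we have $w=O(\varepsilon)$, uniformly in $x$. In particular $s\in\Sigma$ for small $\varepsilon$.

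The coefficients of $\iota^*P_z$ are $\varepsilon^{d-2}((1+za)\gamma)\circ\iota$ and $\varepsilon^d(v+z\tilde q)\circ\iota$. Substituting (7) gives
$$\iota^*P_z=c\,\hat P_s\qquad\text{for }|y|\le10.\tag{8}$$

Let $z$ be real, and let $O$ be the open diamond of $\hat P_s$ with tips $(\pm4,\vec0)$. By the bounds on the light cones, $O$ contains the open unit ball $\mathbb B$ and lies in $|y|<9$. Since $U$ is causally convex, the same bounds show that $\iota(O)$ is a diamond of $M$.

So $O$ is causally convex in both spacetimes, and (8) shows that $\iota^*\omega_z$ and $\hat\omega_s/c$ are Hadamard two-point functions of the same background on $O$. Therefore
$$D_{x,\varepsilon,z}=c\,\iota^*\omega_z-\hat\omega_s\in\mathcal D'(\mathbb B\times\mathbb B)$$
is smooth and symmetric for real $z$. The same formula defines it for complex $z$.

**Lemma 7.** *For every domain $\Omega'\Subset\Omega$ there are $N_0$ and $\varepsilon_1>0$ such that*
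$$\{\varepsilon^{N_0}D_{x,\varepsilon,z}:\ x\in X,\ 0<\varepsilon\le\varepsilon_1,\ z\in\Omega'\}$$
*is bounded in $C^\infty(\mathbb B\times\mathbb B)$. With values in that space, $D_{x,\varepsilon,z}$ is holomorphic in $z$ and continuous in $(x,z)$.*

The point is that one exponent $N_0$ serves for all derivatives.

*Proof.* Choose a domain $\Omega''$ with $0\in\Omega''$ and $\Omega'\Subset\Omega''\Subset\Omega$. Choose $\varepsilon_1$ so that $s\in\Sigma$ for $z\in\Omega''$ and $\varepsilon\le\varepsilon_1$. Let $\chi\in C_c^\infty(U\times U)$ equal $1$ on all the sets $\iota(\mathbb B)^2$.

We have $|\widehat{\chi\omega_z}(k)|\le C\langle k\rangle^{N_1}$ for $z\in\Omega''$, with some $N_1\ge0$. For fixed real $z$, this transform decreases rapidly away from $\mathcal C\times(-\mathcal C)$. The Fourier transform of $\iota^*(\chi\omega_z)$ has modulus $\varepsilon^{-2d}|\widehat{\chi\omega_z}(k/\varepsilon)|$, and
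$$\langle k\rangle\le\langle k/\varepsilon\rangle\le\langle k\rangle/\varepsilon .$$
Put $N_0=2d+N_1$. Then the distributions $\varepsilon^{N_0}c\,\iota^*\omega_z$ are bounded in $\mathcal D'(\mathbb B^2)$, uniformly in $x$, $\varepsilon$ and $z\in\Omega''$. For fixed real $z$, their uniform wave front set over $(x,\varepsilon)$ has its covectors in $\mathcal C\times(-\mathcal C)$.

By Lemma 6 and the boundedness of $\hat\omega_s$, both statements also hold for $\varepsilon^{N_0}D_{x,\varepsilon,z}$. For real $z$ these distributions are symmetric, so the covectors lie in $(-\mathcal C)\times\mathcal C$ as well. Since $\mathcal C\cap(-\mathcal C)=\{0\}$, the uniform wave front set is empty for each real $z$.

Lemma 3 on $\Omega''$ now gives boundedness in $C^\infty$ for $z\in\overline{\Omega'}$. On bounded subsets of $C^\infty$, weak continuity and weak holomorphy imply the strong versions. ∎

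Next we express $t_z^A$ at short distances through the magnified background. By (A5), for real $w$ and all $c>0$,
$$t^{A}_{c\hat P_s,\hat\omega_s/c}=c^{-|A|/2}\sum_{p\le p(A)}(\log c)^p\,\tau^{A,p}_s .$$
By Lagrange interpolation, each $\tau_s^{A,p}$ is a fixed linear combination of the left-hand sides at finitely many values of $c$. So $\tau_s^{A,p}$ is weakly smooth in $s$ near $\Sigma_{\mathbb R}$, by (A6). By Banach–Steinhaus, each of its $s$-derivatives is bounded on bounded sets of test functions, uniformly on $\Sigma_{\mathbb R}$.

For a tuple $A$ and a smooth $D$, put
$$\Pi_A(D)(y_1,\dots,y_n)=\alpha_D\Big(\prod_iA_i(\phi)(y_i)\Big)\Big|_{\phi=0}.$$
This vanishes if $|A|$ is odd. Otherwise it is a homogeneous polynomial of degree $|A|/2$ in the derivatives of $D$ at the points $(y_i,y_j)$.

Let $z\in\Omega_{\mathbb R}$, let $\varepsilon$ be small, and let $h\in C_c^\infty(\iota(\mathbb B)^n)$. First pull back to $O$ by (A4). Then change the two-point function from $\iota^*\omega_z=(\hat\omega_s+D)/c$ to $\hat\omega_s/c$ by (A1) and (A3). Finally embed $O$ in $\mathbb R^d$ by (A4). With $c$ and $s$ as in (7), the result is
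$$\langle t_z^A,h\rangle=\varepsilon^{nd-\|A\|}c^{-|A|/2}\sum_{A'\le A,\ p}\binom A{A'}(\log c)^p\big\langle\tau_s^{A',p},\ \Pi_{A/A'}(D_{x,\varepsilon,z})\,(h\circ\iota)\big\rangle .\tag{9}$$

### 4.3 The induction

**Proposition 8.** *Every $t_z^A$ extends to a weakly holomorphic map $\Omega\to\mathcal D'$.*

*Proof.* It suffices to extend $\Phi(z)=\langle t_z^A,f\rangle$ for each test function $f$. Indeed, the extension is then linear in $f$, and by the identity theorem this linear map has closed graph. So it is continuous on the test functions supported in any fixed compact set.

By a partition of unity we may assume that $f$ has small support. We use induction on the number $n$ of factors. For $n=1$, Steps 1 and 2 below are empty.

*Step 1: away from the diagonal.* Let $\emptyset\ne I\subsetneq\{1,\dots,n\}$. Let $p_z^I$ be the distribution $(T_z(A_I)\star T_z(A_{I^c}))|_{\phi=0}$, with the product defined by $\omega_z$. By (A3) it is a finite linear combination of terms
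$$\big(t_z^{A'_I}\otimes t_z^{A'_{I^c}}\big)\cdot\prod\partial^\alpha_{x_i}\partial^\beta_{x_j}\omega_z(x_i,x_j),\qquad i\in I,\ j\in I^c .$$

Recall that tensor products, and products satisfying Hörmander's criterion, are sequentially continuous on the spaces $\mathcal D'_\Gamma$ [H, §8.2; BDH]. They therefore preserve holomorphy and boundedness. By (6), the product of the factors $\omega_z$ is holomorphic in $\mathcal D'_\Lambda$, where
$$\Lambda=\big((V^+)^I\times(V^-)^{I^c}\big)\setminus0 .$$
By induction and Corollary 4, the two factors $t_z$ are holomorphic with fixed microcausal cones. No covector in the cone of their tensor product lies in $-\Lambda$.

So $p_z^I$ extends to a weakly holomorphic family of distributions on the whole product of the charts, *including the diagonal*. By (A2), for real $z$ we have $t_z^A=p^I_z$ on the open set where $x_i\notin J^-(x_j)$ for all $i\in I$ and $j\in I^c$. These open sets cover the complement of the total diagonal.

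It remains to treat $f\in C_c^\infty(U^n)$, with $U$ as in §4.2. By multilinearity we may write all the $A_i$ in the coordinates of $U$. Let $X\subset U$ be a compact neighbourhood of the first projection of $\operatorname{supp}f$.

Choose $\chi_0,\chi_1\in C_c^\infty(\{|y|<1/2\})$ with $\int\chi_0=1$ and $\chi_1=1$ for $|y|\le1/4$. Put
$$\Theta_\varepsilon=\prod_{i=2}^n\chi_1\Big(\frac{x_i-x_1}\varepsilon\Big),\qquad f=f(1-\Theta_\varepsilon)+f\Theta_\varepsilon .$$
Fix a domain $\Omega'\Subset\Omega$. We verify (4) with $J=\Omega_{\mathbb R}$.

*Step 2: distances larger than $\varepsilon$.* The $d$ linear functions $x^0$ and $x^0+x^\mu/4$, $1\le\mu<d$, are linearly independent. Each increases strictly along future causal curves in $U$.

At a point of $\operatorname{supp}f(1-\Theta_\varepsilon)$, some $|x_i-x_1|$ is at least $\varepsilon/4$. So for one of these linear functions, the ordered values at $x_1,\dots,x_n$ have a gap of at least $\delta\varepsilon$, with $\delta=\delta(n,d)>0$. Let $I$ be the set of indices above the gap. Since $U$ is causally convex, $t_z^A=p_z^I$ within distance $\delta'\varepsilon$ of this point, with $\delta'=\delta'(n,d)>0$.

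Use a lattice partition of unity whose mesh is a small fixed multiple of $\varepsilon$. It gives $f(1-\Theta_\varepsilon)=\sum_\nu f_\nu$, with $O(\varepsilon^{-nd})$ terms and $\|f_\nu\|_{C^l}=O(\varepsilon^{-l})$. For real $z$,
$$\langle t_z^A,f(1-\Theta_\varepsilon)\rangle=\Phi^{\rm far}_\varepsilon(z):=\sum_\nu\langle p_z^{I(\nu)},f_\nu\rangle .$$
The right-hand side is holomorphic on $\Omega$. On $\operatorname{supp}f$, the distributions $p_z^I$ with $z\in\Omega'$ are bounded by a single $C^l$ norm. Hence $\Phi_\varepsilon^{\rm far}=O(\varepsilon^{-nd-l})$ on $\Omega'$.

*Step 3: distances smaller than $\varepsilon$.* Insert $1=\varepsilon^{-d}\int\chi_0((x_1-x)/\varepsilon)\,dx$ into $f\Theta_\varepsilon$ and apply (9). For real $z\in\Omega'$ and small $\varepsilon$ we get
$$\langle t_z^A,f\Theta_\varepsilon\rangle=\varepsilon^{(n-1)d-\|A\|}\int_Xc^{-|A|/2}\sum_{A',p}\binom A{A'}(\log c)^p\big\langle\tau_{(x,\varepsilon,w)}^{A',p},\ \Pi_{A/A'}(D_{x,\varepsilon,z})f_{x,\varepsilon}\big\rangle\,dx .\tag{10}$$
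Here the functions
$$f_{x,\varepsilon}(y)=f(x+\varepsilon y_1,\dots,x+\varepsilon y_n)\,\chi_0(y_1)\prod_{i\ge2}\chi_1(y_i-y_1)$$
form a bounded subset of $C_c^\infty(\mathbb B^n)$.

Define $\Phi_{K,\varepsilon}^{\rm near}(z)$ by the right-hand side of (10), with each $\tau_{(x,\varepsilon,w)}$ replaced by its Taylor polynomial
$$\sum_{k<K}\frac{w^k}{k!}\,(\partial_w^k\tau)_{(x,\varepsilon,0)} .$$
By (7) and Lemma 7, this function is defined and holomorphic on $\Omega'$.

Also by Lemma 7, the functions $\varepsilon^{N_0|A|}\Pi_{A/A'}(D_{x,\varepsilon,z})f_{x,\varepsilon}$ lie in a bounded subset of $C_c^\infty(\mathbb B^n)$ that does not depend on $K$. On this subset the Taylor polynomials are $O_K(1)$. For real $z$, the Taylor remainders are $O_K(|w|^K)=O_K(\varepsilon^K)$. The other factors in (10) are bounded by a fixed power of $1/\varepsilon$.

So $\Phi_{K,\varepsilon}=\Phi_\varepsilon^{\rm far}+\Phi_{K,\varepsilon}^{\rm near}$ satisfies (4) with $N$ independent of $K$. Lemma 5 completes the induction. ∎

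*Proof of Theorem 2.* By (A3) and Proposition 8, the kernels $F_{z,p}$ of $T_z(\mathbf F)$ extend weakly holomorphically to $\Omega$, with bounded degree and support. The kernels of $\mathcal R_zT_z(\mathbf F)$ are $\psi\mapsto\langle F_{z,p},R_z^{\otimes p}\psi\rangle$. By §4.1 they have the same properties. All these kernels are microcausal for real $z$, so Corollary 4 gives holomorphy in $\mathcal A$. ∎

## 5. Proof of Theorem 1

### Part (a)

Put $X_z(\mathbf F)=\mathcal R_zT_z(\mathbf F)$. By Theorem 2 it is holomorphic on $\Omega$. By (PPA) its Taylor series is $\mathcal B_{zQ}(\mathbf F)$.

Inserting $S(zQ)\star S(zQ)^{-1}$ into the definition of $\mathcal B$ gives the formal identity
$$\mathcal B_{zQ+\lambda V}(\mathbf F)=\Big(\sum_j\frac{(i\lambda)^j}{j!}\mathcal B_{zQ}(V^{\otimes j})\Big)^{-1}\star\sum_j\frac{(i\lambda)^j}{j!}\mathcal B_{zQ}(V^{\otimes j},\mathbf F).\tag{11}$$
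Replace $\mathcal B_{zQ}$ by $X_z$ on the right. The first sum begins with $1$, so the coefficient of $\lambda^j$ becomes a finite sum of $\star$-products of holomorphic functions. This coefficient is holomorphic on $\Omega$, and its Taylor series is $\sum_kz^kb_{jk}$. That series therefore converges on the disc $|z|<\rho(Q)$, which lies in $\Omega$.

For $z\in\Omega_{\mathbb R}$, the map $\mathcal R_z$ is a unital homomorphism. So the modified right-hand side of (11) equals $\mathcal R_z\mathcal B^z_{\lambda V}(\mathbf F)$. This is (2). ∎

### Part (b)

The argument uses high-frequency solutions, as in Lax's approach to ill-posed Cauchy problems.

Let $F(\phi)=\langle f,\phi\rangle$, with $f$ a test density. Since $R_z=(1+z\Delta Q')^{-1}$, (A1) and (PPA) give
$$b_{0k}(\phi)=r_k(f,\phi):=(-1)^k\langle f,(\Delta Q')^k\phi\rangle .\tag{12}$$
Write $\rho=\rho(Q)$. By (a), the radius of convergence is at least $\rho$ for every pair $(f,\phi)$. Suppose that it exceeds $\rho$ for every pair.

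Restrict $f$ to have support in a fixed compact neighbourhood of $\operatorname{supp}Q$. The pairs $(f,\phi)$ then form a Fréchet space, which is covered by the closed sets
$$\{(f,\phi):\ |r_k(f,\phi)|\le j(\rho+1/j)^{-k}\text{ for all }k\},\qquad j\ge1 .$$
By Baire's theorem and bilinearity, there are $r>\rho$ and continuous seminorms $p,p'$ with
$$|r_k(f,\phi)|\le r^{-k}p(f)\,p'(\phi)\quad\text{for all }k.\tag{13}$$
This extends to complex $f$ and $\phi$. For $|z|<r$ put $H_z=\sum_kz^kr_k$. Telescoping gives, for compactly supported $\psi$,
$$H_z(f,\Delta P_z\psi)=H_z\big(f,(1+z\Delta Q')\psi\big)=\langle f,\psi\rangle .\tag{14}$$

Since $r>\rho$, there are a point $x_0\in\operatorname{supp}Q$ and a real function $\sigma$ with $d\sigma$ non-null near $x_0$ such that
$$\beta=\frac{G(d\sigma,d\sigma)}{g^{-1}(d\sigma,d\sigma)}\quad\text{satisfies}\quad|\beta(x_0)|>\frac1r .$$
Take a real test function $h$ supported near $x_0$ with $h(x_0)\ne0$. Put
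$$\phi_\varepsilon=e^{i\sigma/\varepsilon}h,\qquad f_\varepsilon=e^{-i\sigma/\varepsilon}h\,d\mu_g,\qquad\Psi_\varepsilon(z)=H_z(f_\varepsilon,\phi_\varepsilon).$$
By (13), $\Psi_\varepsilon$ is holomorphic for $|z|<r$ and locally uniformly $O(\varepsilon^{-N})$, for a fixed $N$.

Let $J\Subset(-r,r)$ be an open interval about $0$ on which $1+z\beta\ge1/2$ on $\operatorname{supp}h$. We have
$$\varepsilon^2e^{-i\sigma/\varepsilon}P_z\,e^{i\sigma/\varepsilon}=(1+z\beta)\,g^{-1}(d\sigma,d\sigma)\,d\mu_g+\varepsilon L_1(z)+\varepsilon^2L_2(z),$$
where $L_1$ and $L_2$ are differential operators. For $z\in J$, the leading term is invertible on $\operatorname{supp}h$.

We can therefore solve recursively for amplitudes $h_0=h/(1+z\beta),h_1,h_2,\dots$, supported in $\operatorname{supp}h$, with the following property. For every $L$, the function $\psi=e^{i\sigma/\varepsilon}\sum_{j<L}\varepsilon^jh_j$ satisfies
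$$P_z\psi=P\phi_\varepsilon+e,\qquad\|e\|_{C^l}=O(\varepsilon^{L-2-l})\quad\text{for all }l,$$
uniformly on $J$. By (14), $\Psi_\varepsilon(z)=\langle f_\varepsilon,\psi\rangle-H_z(f_\varepsilon,\Delta e)$. By (13), the last term is $O(\varepsilon^{L-N'})$ with $N'$ independent of $L$. So there is a full asymptotic expansion, uniform on $J$:
$$\Psi_\varepsilon(z)\sim\sum_{j\ge0}\varepsilon^jc_j(z),\qquad c_0(z)=\int\frac{h^2}{1+z\beta}\,d\mu_g .$$

Given $K$, solve the Vandermonde system $\sum_{l=0}^{K-1}\nu_l\,2^{-lj}=\delta_{j0}$ for $0\le j<K$. The functions $\Phi_{K,\varepsilon}=\sum_l\nu_l\Psi_{2^{-l}\varepsilon}$ then satisfy (4) with $\Phi=c_0$. By Lemma 5, $c_0$ extends holomorphically to $|z|<r$.

But the Taylor coefficients of $c_0$ are $(-1)^k\int h^2\beta^kd\mu_g$, and
$$\liminf_{k\to\infty}\Big(\int h^2\beta^{2k}d\mu_g\Big)^{1/2k}\ge|\beta(x_0)|>\frac1r .$$
This is a contradiction. ∎

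### Part (c)

Now $a=0$. So $\Omega=\mathbb C$, $c=\varepsilon^{d-2}$ and $w=\varepsilon z$. The distribution $\hat\omega_s$ is defined for all complex $w$, so $D_{x,\varepsilon,z}$ and the approximants $\Phi_{K,\varepsilon}$ of §4.3 are entire in $z$.

Call a set of entire functions $u(z)=\sum_ku_kz^k$ *$\kappa$-bounded* if the vectors $(k!)^\kappa u_k$ form a bounded set. Let $0<\kappa'<\kappa$. We use three elementary facts.

1. A bounded multilinear map takes $\kappa$-bounded sets to $\kappa'$-bounded sets. This follows from $k!\le p^k\,k_1!\cdots k_p!$ for $k=k_1+\dots+k_p$.

2. Let $Y\ge1$ and $N\geq0$. If $|u|\le C(k!)^{-\kappa}Y^N$ and $|u|\le C'Y^{-L}$, then a weighted geometric mean gives
$$|u|\le C''(k!)^{-\kappa'}Y^{N-(1-\kappa'/\kappa)L}.$$

3. A set that is $\kappa$-bounded in $\mathcal D'$, and bounded in $\mathcal D'_\Gamma$ for $|z|\le1$, is $\kappa'$-bounded in $\mathcal D'_\Gamma$. This follows from Cauchy's estimate and Fact 2, applied to localised Fourier transforms with $Y=\langle\xi\rangle$.

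*The free field.* Choose a Cauchy temporal function $t$. Let $\|\psi\|_{l,t}$ be the sum of the $L^2$ norms, on the slice at time $t$, of all spacetime derivatives of $\psi$ of order at most $l$. Let $f$ be supported in a fixed compact subset of $\{t>t_0\}$, and let $t$ range over a bounded interval. The energy estimate gives
$$\|\Delta f\|_{l+1,t}\le C\int_{t_0}^t\|f\|_{l,t'}\,dt' .$$
One more integration in time gives
$$\|\Delta f\|_{l,t}\le C\int_{t_0}^t(t-t')\,\|f\|_{l,t'}\,dt' .$$
Since $Q'$ is a multiplication operator, iteration bounds each $C^\infty$ seminorm of $(\Delta Q')^k\phi$ by $C^k/(2k)!$ times a fixed seminorm of $\phi$.

The same holds for the advanced operator and for functions with additional variables. It also holds uniformly in $(x,\varepsilon)$ for the operators $\hat P_s$. Hence $R_z^{\otimes p}\psi$, $\omega_z$ and the family $\hat\omega_{(x,\varepsilon,\varepsilon z)}$ are $\kappa$-bounded for every $\kappa<2$, the first in $C^\infty$ and the other two in $\mathcal D'$.

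Apply the rescaling estimate from the proof of Lemma 7 to the Taylor coefficients of $\omega_z$, multiplied by $(k!)^\kappa$. It shows that, for each $\kappa<2$, there is $N$ such that the family $\varepsilon^ND_{x,\varepsilon,z}$ is $\kappa$-bounded in $\mathcal D'$. By Lemma 7 and Fact 3, the same statement holds with $C^\infty$ in place of $\mathcal D'$.

*The induction.* We show that $t_z^A$ is $\kappa$-bounded in $\mathcal D'$ for every $\kappa<2$. Suppose this holds for fewer than $n$ factors. By Facts 1 and 3 it holds for the distributions $p_z^I$, which settles the complement of the diagonal.

Near the diagonal, use the formulas for $\Phi_\varepsilon^{\rm far}$ and $\Phi^{\rm near}_{K,\varepsilon}$ together with Fact 1. For each $\kappa<2$ they give an $N$, independent of $K$, such that $\{\varepsilon^N\Phi_{K,\varepsilon}\}_\varepsilon$ is $\kappa$-bounded for every $K$.

By (5), the differences $\Phi_{K,2^{-j-1}}-\Phi_{K,2^{-j}}$ are $O(2^{-jL})$ on the unit disc, and $L$ can be made arbitrarily large by increasing $K$. Apply Fact 2 with $Y=2^j$. For large $K$, it bounds the $k$-th Taylor coefficient of the $j$-th difference by $C\,2^{-j}(k!)^{-\kappa'}$.

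Summing over $j$ shows that $\langle t_z^A,f\rangle$ is $\kappa'$-bounded. Since $\kappa'<2$ is arbitrary and weakly bounded subsets of $\mathcal D'$ are bounded, the induction is complete.

Facts 1 and 3 now give the same property in $\mathcal A$ for $T_z(\mathbf F)$, for $X_z(\mathbf F)$, and for each coefficient of $\lambda^j$ in (11).

*Optimality.* Take the flat spacetime $\mathbb R\times\mathbb T^{d-1}$ with $m=0$. Let $q=q(t)\ge0$ equal $1$ on $[0,1]$, and let $\phi=1$. On functions of $t$, the operator $\Delta$ has kernel $(t-t')_+$. So $(\Delta Q')^k1$ is nondecreasing in $t$, and it is at least $t^{2k}/(2k)!$ on $[0,1]$.

Let $f\ge0$ have integral $1$ and support in $\{t>1\}$. Then (12) gives
$$|b_{0k}(\phi)|\ge\frac1{(2k)!}\ge\frac{4^{-k}}{(k!)^{2}} .$$
So $(k!)^\kappa b_{0k}(\phi)$ is unbounded for every $\kappa>2$. ∎
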